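\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Pp}{\mathfrak{P}}

\title{The Limits of Categorical Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrett and Halvorson asked which constraints make categorical equivalence entail Morita equivalence. Finiteness of the signature is known to be insufficient. We show that the entailment fails for complete, finitely axiomatizable, uncountably categorical theories, and that it still fails if infinitary definitions are allowed. We then show that any sufficient constraint that is inherited by finite covers must imply $\aleph_0$-categoricity. Among superstable theories this is the exact dividing line.
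\end{abstract}

\section{Introduction}

Two theories are \textit{Morita equivalent} when each can define the vocabulary of the other, sorts included, in a compatible way. They are \textit{categorically equivalent} when their categories of models are equivalent. \citet[Theorems 5.1 and 5.2]{bh} proved that the first relation is strictly stronger than the second.\footnote{We cite their results by the numbering of the arXiv version.} Their counterexample consists of two incomplete theories with infinitely many predicates, and they asked whether some general constraint would exclude all such examples. The problem is to find the properties $\Pp$ for which the following holds.
\begin{equation}
\text{Categorically equivalent theories with $\Pp$ are Morita equivalent.}\tag{$*$}
\end{equation}

Their own candidate for $\Pp$ was finiteness of the signature. It was refuted by \citet{anms}, who found complete theories in a finite signature that are categorically equivalent but not Morita equivalent. Those theories require infinitely many axioms and have continuum many types. Another candidate is $\aleph_0$-categoricity. It suffices under a further hypothesis \citep{lascar}, but a construction of \citet{bekp} shows that it does not suffice alone.\footnote{Building on \citet{eh}, they give two $\aleph_0$-categorical structures that are not bi-interpretable but have isomorphic monoids of elementary self-embeddings. Every model is the $\aleph_1$-directed union of its countable elementary submodels, so this monoid determines the category of models. See \citet{mp} for a recent survey.} One might still hope that ($*$) holds for theories that can be written down in a single sentence, or for theories whose models are easily classified.

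We will prove three results that tell against this hope.
\begin{itemize}
\item There are infinitely many complete, finitely axiomatizable, uncountably categorical theories that have isomorphic categories of models and are pairwise not Morita equivalent (Theorem \ref{main}).
\item There is such a family whose members remain inequivalent when infinitary definitions are allowed. Each member is obtained from the previous one by adding a sort with exactly two elements (Corollary \ref{infcor}).
\item \textit{Every} complete theory with infinite models that is not $\aleph_0$-categorical has continuum many double covers that are categorically equivalent and pairwise not Morita equivalent (Theorem \ref{everywhere}).
\end{itemize}
The third result shows that any $\Pp$ that satisfies ($*$) and is inherited by finite covers implies $\aleph_0$-categoricity. For superstable theories it combines with known results to give an exact criterion (Corollary \ref{exact}). We do not settle the case of theories that are both finitely axiomatizable and $\aleph_0$-categorical.

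\section{Preliminaries}

We work in ZFC and in many-sorted first-order logic. The theories that we compare have countable signatures with finitely many sorts. ``Definable'' means definable without parameters unless parameters are mentioned. The category $\Mod(T)$ has the models of $T$ as objects and elementary embeddings as arrows. Automorphism groups carry the topology of pointwise convergence. We write $\F$ for the field with two elements, and $BG$ for a group $G$ regarded as a category with one object.

\subsection{Morita extensions}

A \textbf{Morita extension} of a theory adds explicit definitions of new predicates, functions, constants, and sorts. A new sort may be a product or coproduct of two old sorts, a definable subset of an old sort, or a quotient of an old sort by a definable equivalence relation. It comes with the corresponding projections or injections. Two theories are \textbf{Morita equivalent} if finite sequences of Morita extensions lead from them to logically equivalent theories. We call the common result a \textbf{common Morita extension}. We always allow the two signatures to be made disjoint first, so none of our inequivalences is due to a clash of notation.

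Suppose that $T^+$ is obtained from a $\Sigma$-theory $T$ by finitely many Morita extensions. \citet[Theorem 4.1, Propositions 5.1--5.3]{bh} show that every model of $T$ expands to a model of $T^+$, and that the reduct functor $\Mod(T^+)\to\Mod(T)$ is an equivalence. We also need the following facts. Their proof is in the appendix.

\begin{lemma}\label{morita}
Let $N$ be a model of $T^+$ and let $M=N|_\Sigma$.
\begin{enumerate}
\item[(a)] A set of tuples from $M$ that is definable in $N$ is definable in $M$.
\item[(b)] Each sort of $N$ is covered by the images of finitely many functions that are definable in $N$ and whose domains are definable sets of tuples from $M$.
\item[(c)] Restriction $\Aut(N)\to\Aut(M)$ is an isomorphism of topological groups.
\end{enumerate}
\end{lemma}

\subsection{Split covers}

A finite cover adds finitely many new elements above each tuple of old ones. We will only need covers of a simple kind.

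\begin{definition}
Let $T$ be a complete $\Sigma$-theory. A \textbf{split cover} of $T$ expands each model $M$ of $T$ to a structure $M^*$ in the following uniform way.
\begin{itemize}
\item There are finitely many new sorts. Each has the form $X(M)\times A$, where $X$ is a finite (possibly empty) product of old sorts and $A$ is a fixed finite nonempty set. The projection to $X(M)$ is given by terms of the new signature.
\item For each fixed value of the finite coordinates, every new relation, and the graph of every new function, is given by a $\Sigma$-formula that does not depend on $M$.
\end{itemize}
It is a \textbf{double cover} if there is one new sort and $A=\F$.
\end{definition}

The finite coordinates are used to describe $M^*$, but they need not be definable in it. We write $K(M)$ for the group of automorphisms of $M^*$ that fix $M$ pointwise. An elementary embedding $f:M\to N$ induces a map $f^*:M^*\to N^*$ that leaves the finite coordinates unchanged. The next lemma is also proved in the appendix.

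\begin{lemma}\label{cover}
The structures $M^*$ all have the same complete theory $T^*$. The elementary embeddings $M^*\to N^*$ are exactly the maps $f^*\circ g$, where $f:M\to N$ is elementary and $g\in K(M)$. Both $f$ and $g$ are uniquely determined.
\end{lemma}

We also call $T^*$ a split cover of $T$. When $T$ has infinite models, $T$ and $T^*$ are interpretable in each other. They therefore agree on stability, superstability, simplicity, and the other properties that interpretations preserve.

\section{Finite axiomatizability}

Our first examples describe a successor function with $k$ starting points. The number $k$ will be invisible to the category of models and visible to Morita equivalence. The difficulty is to forbid finite cycles with finitely many axioms, while keeping the models easy to classify. We do this by a parity count.\footnote{The first complete, finitely axiomatizable, uncountably categorical theory was found by \citet{per}; see also \citet[Section 12.2]{hodges}. It too rests on forcing a successor relation to have no cycles, and we claim no priority for this step. The parity count is of the kind familiar from \citet{cfi}. The idea of changing a theory only on its definable elements, so that embeddings are unaffected, is taken from \citet{anms}.}

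\subsection{The theories $T_k$}

Let $k\geq1$. The signature $\Sigma_k$ has two sorts $D$ and $E$, constants $c_0,\ldots,c_{k-1}$ of sort $D$, a predicate $R$ on $E$, and function symbols
$$
s:D\to D,\qquad \pi_0,\pi_1,\pi_2:E\to D,\qquad \tau,h,v:E\to E.
$$
We say that $e$ lies \textbf{over} the triple $(\pi_0e,\pi_1e,\pi_2e)$. The theory $T_k$ says the following.
\begin{enumerate}
\item[(1)] The function $s$ is injective. The constants are distinct, and they are exactly the elements outside the range of $s$.
\item[(2)] Exactly two elements lie over each triple, and $\tau$ exchanges them.
\item[(3)] If $e$ lies over $(x,y,z)$, then $he$ lies over $(x,sy,z)$ and $ve$ lies over $(x,y,sz)$. Both $h$ and $v$ commute with $\tau$.
\item[(4)] Let $e$ lie over $(x,y,z)$. If $x=y=z$ then $hve=\tau vhe$. Otherwise $hve=vhe$.
\item[(5)] If $y$ or $z$ is one of the constants, then $R$ holds of exactly one element over $(x,y,z)$. Otherwise it holds of neither. If $R$ holds of an element $e$ over $(x,y,z)$, then it holds of $ve$ when $y$ is a constant, and of $he$ when $z$ is a constant.
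\end{enumerate}
This is a finite list of $\forall\exists$-sentences. One can picture $D\times D$ as a grid. For each $x$, the axioms describe a two-sheeted cover of the grid that is twisted around a single square, the one at $(x,x)$. The predicate $R$ marks one sheet along the border.

For each set $I$ we define a structure $M_k(I)$. Its sorts are
$$
D=\N\sqcup(I\times\Z),\qquad E=D^3\times\F .
$$
Let $c_i=i$, let $s(n)=n+k$ on $\N$, and let $s(i,n)=(i,n+1)$ on $I\times\Z$. Thus $\N$ falls into $k$ \textbf{rays}, and there is one \textbf{line} for each $i\in I$. Put $t(x,y,z)=1$ if $z=x$ and $y=s^mx$ for some $m\geq1$, and $t(x,y,z)=0$ otherwise. The $\pi_i$ are the projections, $\tau$ changes the last coordinate, and
$$
h(x,y,z,\varepsilon)=(x,sy,z,\varepsilon),\qquad v(x,y,z,\varepsilon)=(x,y,sz,\varepsilon+t(x,y,z)).
$$
The predicate $R$ holds when $\varepsilon=0$ and $y$ or $z$ is a constant. We have
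\begin{equation}\label{rec}
t(x,sy,z)+t(x,y,z)=1\quad\text{if and only if}\quad x=y=z,
\end{equation}
which gives axiom (4). Since $t(x,y,z)=0$ when $y$ is a constant, axiom (5) holds as well. The other axioms are immediate, so $M_k(I)$ is a model of $T_k$.

\subsection{Models and embeddings}

\begin{prop}\label{models}
Every model of $T_k$ is isomorphic to some $M_k(I)$.
\end{prop}

\begin{proof}
By (1), the components of $D$ under $s$ are $k$ rays, some lines, and possibly some finite cycles. Label the two elements over each triple by $0$ and $1$. On the elements over $(x,y,z)$, the maps $h$ and $v$ add to the label bits $\eta(x,y,z)$ and $\nu(x,y,z)$, respectively. Axiom (4) says that
\begin{equation}\label{square}
\eta(x,y,z)+\eta(x,y,sz)+\nu(x,y,z)+\nu(x,sy,z)=1
\quad\text{if and only if}\quad x=y=z.
\end{equation}
Suppose that $C$ is a finite cycle. Fix $x\in C$ and add up the sums in \eqref{square} over all $(y,z)\in C\times C$. Since $s$ permutes $C$, the terms cancel in pairs and the total is $0$. But exactly one of the sums equals $1$. So there are no cycles, and we may identify $D$ with $\N\sqcup(I\times\Z)$.

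We now choose better labels. Fix $x$ and components $A$ and $B$ of $D$. Choose $y_0\in A$ and $z_0\in B$, taking the initial point whenever the component is a ray. Give the label $0$ to an element over $(x,y_0,z_0)$, choosing the element in $R$ if there is one. Extend the labelling along $\{x\}\times\{y_0\}\times B$ so that $\nu=t$ there. Then extend it along each $\{x\}\times A\times\{z\}$ so that $\eta=0$. Both steps are possible because $A$ and $B$ are not cycles.

By \eqref{rec} and \eqref{square}, the function $\nu+t$ is now constant along each $\{x\}\times A\times\{z\}$. It vanishes at $y_0$, so $\nu=t$ on $\{x\}\times A\times B$. If $y_0$ is a constant, then $v$ preserves both the labels and $R$ along $\{x\}\times\{y_0\}\times B$, so $R$ picks out the label $0$ there. The same holds for $h$ along $\{x\}\times A\times\{z_0\}$ if $z_0$ is a constant. Doing this for all $x$, $A$, and $B$ gives an isomorphism with $M_k(I)$.
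\end{proof}

The cardinality of $M_k(I)$ is $\aleph_0+|I|$. So $T_k$ has no finite models and is categorical in every uncountable cardinality. By the \L o\'s--Vaught test it is complete. Lindstr\"om's theorem says that a countable $\forall\exists$-theory with no finite models that is categorical in some infinite cardinality is model complete \citep{lindstrom}. Hence \textit{every embedding between models of $T_k$ is elementary}.

\begin{prop}\label{embeddings}
The embeddings $M_k(I)\to M_k(J)$ are exactly the maps
$$
x\mapsto\varphi x,\qquad (x,y,z,\varepsilon)\mapsto(\varphi x,\varphi y,\varphi z,\varepsilon+g(x,y,z))
$$
that satisfy two conditions.
\begin{itemize}
\item $\varphi$ is injective, fixes $\N$ pointwise, and maps each line onto a line by a translation.
\item $g(x,y,z)=0$ if $y\in\N$ or $z\in\N$. Otherwise $g(x,y,z)$ depends only on $x$ and on the lines containing $y$ and $z$.
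\end{itemize}
\end{prop}

\begin{proof}
The first condition describes the injections that preserve $s$ and the constants. Any such $\varphi$ preserves $t$. The extensions of $\varphi$ to $E$ that preserve $\tau$ and the $\pi_i$ are those of the displayed form. Such an extension commutes with $h$ and $v$ just in case $g$ is unchanged when $y$ or $z$ is replaced by its successor. It preserves $R$ just in case $g$ vanishes when $y$ or $z$ is a constant. These requirements amount to the second condition.
\end{proof}

The number $k$ does not occur in these two conditions. This will give the categorical equivalence. For the inequivalence we need one more observation.

\begin{lemma}\label{generic}
If a $\Sigma_k$-formula $\phi(x)$ holds of some point on a line in a model of $T_k$, then it holds of all points on lines and of all but finitely many points on rays.
\end{lemma}

\begin{proof}
Any point on a line, in any model, is the image of a fixed point of the one-line model under some embedding. So all such points satisfy the same formulas. If $\lnot\phi$ held of infinitely many points on rays, then by compactness it would hold, in some model, of a point different from every $s^mc_i$. That point would lie on a line.
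\end{proof}

\subsection{Counting the rays}

\begin{theorem}\label{main}
The theories $T_1,T_2,\ldots$ are finitely axiomatized, complete, model complete, and uncountably categorical. Their categories of models are isomorphic, by functors that change neither underlying sets nor underlying maps. No two of them are Morita equivalent.
\end{theorem}

\begin{proof}
We have already established the first sentence. The structures $M_k(I)$ and $M_l(I)$ have the same underlying sets, and by Proposition \ref{embeddings} the embeddings $M_k(I)\to M_k(J)$ are the same maps as the embeddings $M_l(I)\to M_l(J)$. Given a model $M$ of $T_k$, take an isomorphism $M_k(I)\to M$ and use it to transfer the structure of $M_l(I)$ to the underlying sets of $M$. The result does not depend on the isomorphism, since any two choices differ by a map that is an isomorphism for both $k$ and $l$. Leaving maps unchanged, we obtain a functor $\Mod(T_k)\to\Mod(T_l)$. The same construction from $l$ to $k$ is its inverse.

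Now suppose that $T_k$ and $T_l$ have a common Morita extension. We use primes for the symbols of $T_l$. Let $M$ be the model of $T_k$ with exactly one line $L$, expand $M$ to a model $N$ of the common extension, and let $M'$ be the reduct of $N$ to the signature of $T_l$. We show in three steps that $k=l$.

First, $M'$ has exactly one line. By Lemma \ref{morita}(c), $\Aut(M')\cong\Aut(M)$. By Proposition \ref{embeddings}, $\Aut(M)$ maps onto $\Z$ with a kernel of exponent $2$. So it is nontrivial and contains no copy of $\Z^2$. But a model with no lines is rigid, and in a model with two or more lines the translations of two of them generate a copy of $\Z^2$. Call the unique line of $M'$ $L'$.

Second, any $x\in L$ and $y\in L'$ are definable from each other in $N$. Every element of $D$ is definable from $x$, so every element of $M$ lies in a finite set definable from $x$. By Lemma \ref{morita}(b) the same is true of every element of $N$, and in particular of $y$. Points on rays are definable, so we may discard them from this finite set. We are left with a set $\{(s')^my_1:m\in A\}\subset L'$ that is definable from $x$, where $A\subset\N$ is finite and contains $0$. The point $y_1$ is the only member $w$ of this set for which $(s')^{\max A}w$ is also a member. So $y_1$ is definable from $x$, and hence so is $y$. The other direction is symmetric.

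Third, we compare the rays. By the second step there is a bijection $f$, definable in $N$, from a subset of $D$ to a subset of $D'$ with $f(x)=y$. By Lemmas \ref{morita}(a) and \ref{generic}, its domain and its range contain the respective lines and all but finitely many points on rays. The points on rays are exactly the definable elements of $D$ and $D'$, since points on lines are moved by automorphisms. So $f$ and $f^{-1}$ send points on rays to points on rays, and $f(L)=L'$. For some $m\in\Z$ we therefore have
$$
f(sx)=(s')^mf(x).
$$
By the same two lemmas, this equation holds everywhere on $L$ and at all but finitely many points on rays. Since $f(L)=L'$, we have $m=\pm1$. If $m=-1$, then $f$ would carry a final segment of a ray to an infinite descending sequence in a ray. So $m=1$, and $f$ maps a final segment of each ray of $D$ onto a final segment of a ray of $D'$. Since $f$ is injective, different rays go to different rays. Thus $k\leq l$, and by symmetry $k=l$.
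\end{proof}

So ($*$) fails even for theories that are each a single complete sentence, and whose models are classified by a single cardinal number.

\section{Infinitary equivalence}

There is a natural reply to Theorem \ref{main}. The theories $T_k$ differ only in how they arrange a countable stock of definable elements, and an infinite disjunction can convert one arrangement into another. One might think that categorical equivalence tracks intertranslatability after all, provided that the translations may be infinitely long.

Call a functor $F$ between categories of models \textbf{continuous} if every induced map $\Aut(M)\to\Aut(FM)$ is continuous. By Lemma \ref{morita}(c), Morita equivalent theories admit a continuous equivalence. More generally, an interpretation that represents elements by finite tuples induces a continuous functor, however long its formulas are.\footnote{See \citet{hmm} for the relationship between continuity and interpretations in $L_{\omega_1\omega}$.} To answer the reply, it is enough to find categorically equivalent theories with no continuous equivalence between their categories of models. We will do this over a large class of base theories.\footnote{The source of the discontinuity is a compact group whose commutator subgroup is not closed. Such groups go back to \citet{witt}, and they were used for $\aleph_0$-categorical structures by \citet{eh} and \citet{bekp}. The additional point here is that finitely many axioms produce one, with infinitely many central elements that act on all models at once.}

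\subsection{A cover}

Let $M_0$ be an infinite structure in which every element is definable, and let $T$ be its complete theory. There is exactly one elementary embedding of $M_0$ into each model of $T$. We treat it as an inclusion, so every arrow of $\Mod(T)$ is the identity on $M_0$. Let $D$ be an infinite sort, and put $X=D$ and $Y=D\times D$.

Consider the split cover with new sorts
$$
P=X\times\F,\qquad Q=Y\times\F,\qquad W=X\times Y\times\F^3 .
$$
Its new functions are the projections $P\to X$ and $Q\to Y$, the map $W\to P\times Q$ that sends $(x,y;p,q,r)$ to $((x,p),(y,q))$, and three permutations of $W$. These leave $x$ and $y$ alone and act on the remaining coordinates by
\begin{gather*}
\alpha(p,q,r)=(p+1,q,r),\qquad \beta(p,q,r)=(p,q+1,r+p),\\
\zeta(p,q,r)=(p,q,r+1).
\end{gather*}
Let $U$ consist of $T$ and the following finitely many axioms.
\begin{itemize}
\item The maps $P\to X$, $Q\to Y$, and $W\to P\times Q$ have fibers of size two, and $\zeta$ exchanges the two elements of each fiber of the last map.
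\item $\alpha$ and $\beta$ are involutions that commute with $\zeta$, and $\alpha\beta=\zeta\beta\alpha$.
\item $\alpha$ keeps the $Q$-image of each element and replaces its $P$-image by the other element of the same fiber. The map $\beta$ does the same with $P$ and $Q$ exchanged.
\end{itemize}
Every $M^*$ satisfies $U$. Conversely, given a model of $U$, label the fibers of $P$ and $Q$, choose an element $w_{xy}$ above each $((x,0),(y,0))$, and label $\zeta^r\alpha^p\beta^qw_{xy}$ by $(x,y;p,q,r)$. This identifies the model with some $M^*$. So $U$ axiomatizes the cover.

An element of $K(M)$ is determined by its action on $P$, on $Q$, and on the points $(x,y;0,0,0)$. By Lemma \ref{cover}, the arrows $M^*\to N^*$ therefore correspond to quadruples $(f,a,b,C)$, where $f:M\to N$ is elementary and
$$
a:X(M)\to\F,\qquad b:Y(M)\to\F,\qquad C:X(M)\times Y(M)\to\F
$$
are arbitrary. The quadruple acts by $(x,p)\mapsto(fx,p+a_x)$ on $P$, by $(y,q)\mapsto(fy,q+b_y)$ on $Q$, and by
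$$
(x,y;p,q,r)\mapsto(fx,fy;\ p+a_x,\ q+b_y,\ r+a_xq+C_{xy})
$$
on $W$. Direct substitution shows that this map commutes with $\alpha$, $\beta$, and $\zeta$, and that
\begin{equation}\label{comp}
(f',a',b',C')\circ(f,a,b,C)=\big(f'f,\ a+a'f,\ b+b'f,\ C+C'f+(a'f)\otimes b\big).
\end{equation}
Here $a'f$, $b'f$, and $C'f$ denote precomposition with $f$, and $(a\otimes b)_{xy}=a_xb_y$.

\subsection{Two more things}

For $j\geq0$, let $U_j$ be obtained from $U$ by adding $j$ new sorts, each with an axiom saying that it has exactly two elements. Nothing else is said about these sorts. Each $U_j$ is a split cover of $T$.

\begin{theorem}\label{infinitary}
The theories $U_0,U_1,\ldots$ are categorically equivalent. If $i\neq j$, then no equivalence $\Mod(U_i)\to\Mod(U_j)$ is continuous. In particular, $U_i$ and $U_j$ are not Morita equivalent.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the full subcategory of $\Mod(U)$ on the structures $M^*$. By Lemma \ref{cover}, $\Mod(U_j)$ is equivalent to $\mathcal S\times B(\F^j)$. We will show that $\mathcal S$ absorbs the second factor.

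For $d\in D(M_0)$, define $\Delta_d:X(M)\times Y(M)\to\F$ in every model $M$ by setting $\Delta_d(x,y)=1$ just in case $y=(d,x)$. Let $V$ be the $\F$-vector space with basis $D(M_0)$, and extend $d\mapsto\Delta_d$ linearly to $V$. For every $w\in V$ and every elementary embedding $f$ we have $\Delta_wf=\Delta_w$.

Regard functions $X(M_0)\times Y(M_0)\to\F$ as matrices. If $w\neq0$, then $\Delta_w$ contains an infinite identity submatrix, so it has infinite rank. The map $w\mapsto\Delta_w$ therefore embeds $V$ in the space of matrices modulo those of finite rank. By the axiom of choice there is a linear map $\Lambda$ from matrices to $V$ that vanishes on matrices of finite rank and satisfies $\Lambda(\Delta_w)=w$. For an arrow $u=(f,a,b,C)$ of $\mathcal S$, put
$$
\lambda(u)=\Lambda(C|_{M_0}),\qquad u+w=(f,a,b,C+\Delta_w).
$$
Arrows are the identity on $M_0$, and the last term in \eqref{comp} has rank at most one. Hence
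\begin{gather*}
\lambda(u'\circ u)=\lambda(u')+\lambda(u),\qquad \lambda(u+w)=\lambda(u)+w,\\
(u'+w')\circ(u+w)=(u'\circ u)+(w'+w).
\end{gather*}
Let $\mathcal K$ be the subcategory of $\mathcal S$ with all of the objects and with the arrows $u$ such that $\lambda(u)=0$. The displayed equations show that $(u,w)\mapsto u+w$ is an isomorphism $\mathcal K\times BV\to\mathcal S$. Since $V$ has infinite dimension, $V\oplus\F^j\cong V$. So
$$
\mathcal S\times B(\F^j)\cong\mathcal K\times B(V\oplus\F^j)\cong\mathcal K\times BV\cong\mathcal S .
$$

We turn to continuity. The model of $U_j$ that lies over $M_0$ embeds elementarily in every model of $U_j$. Up to isomorphism it is the only such model, since $M_0$ has no proper elementary submodel. Any equivalence must therefore match these models for $U_i$ and $U_j$. Since $M_0$ is rigid, the automorphism group of this model is the compact group $G_j=K(M_0)\times\F^j$, where $K(M_0)$ is the group of triples $(a,b,C)$ with the product topology.

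By \eqref{comp}, the commutator of $(a,b,C)$ and $(a',b',C')$ is
$$
(0,\ 0,\ a\otimes b'+a'\otimes b).
$$
So the center of $K(M_0)$ consists of the triples $(0,0,C)$. Every matrix with a single nonzero entry occurs as a commutator, so the closure of the commutator subgroup of $K(M_0)$ is this entire center. It follows that the closure of the commutator subgroup of $G_j$ has index exactly $2^j$ in the center of $G_j$. A continuous equivalence would give a continuous isomorphism $G_i\to G_j$, which by compactness would be a homeomorphism. This forces $i=j$.
\end{proof}

The theorem applies to true arithmetic, to real closed fields, and to the elementary diagram of any countably infinite structure. It also applies to the theory $T_1$ of the previous section.

\begin{corollary}\label{infcor}
There is a complete, finitely axiomatized, uncountably categorical theory $U$ such that the theories $U_0,U_1,\ldots$ are categorically equivalent, but no two of them admit a continuous equivalence. All of the $U_j$ are complete, finitely axiomatized, and uncountably categorical.
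\end{corollary}

\begin{proof}
Let $M_0=M_1(\emptyset)$. Every point of $\N$ is definable, as is the element of $R$ over each $(x,0,0)$. The rest of $E$ is reached from these elements by $\tau$, $h$, and $v$. So Theorem \ref{infinitary} applies with $T=T_1$. Each $U_j$ adds finitely many axioms to $T_1$, and each of its models is determined up to isomorphism by a model of $T_1$ of the same cardinality.
\end{proof}

The theory $U_1$ says what $U_0$ says, and adds that there are two further things, unrelated to everything else. Categorical equivalence does not register the addition, although Morita equivalence and its infinitary variants do.

\section{Countable categoricity}

Our examples so far were built to order. We now show that counterexamples lie close to every complete theory that is not $\aleph_0$-categorical. In this section all complete theories are assumed to have infinite models.

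\subsection{A necessary condition}

\begin{theorem}\label{everywhere}
Let $T$ be a complete theory that is not $\aleph_0$-categorical. Then $T$ has $2^{\aleph_0}$ double covers that are categorically equivalent and pairwise not Morita equivalent. Each has the same number of models as $T$ in every infinite cardinality.
\end{theorem}

\begin{proof}
By the Ryll-Nardzewski theorem, some finite product $X$ of sorts has infinitely many definable subsets. An infinite Boolean algebra contains infinitely many pairwise disjoint nonzero elements. So there are pairwise disjoint nonempty definable sets $X_{n,i}\subset X$, which we index by $n\geq3$ and $1\leq i\leq n$. Let $X_\infty(M)$ be the set of elements of $X(M)$ that lie in none of them. Elementary embeddings preserve each $X_{n,i}$ and also $X_\infty$.

For $S\subset\{3,4,\ldots\}$, let $T^S$ be the double cover with new sort $E=X\times\F$, its projection to $X$, and the following relations.
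\begin{itemize}
\item For all $n$ and $i$, a binary relation that holds of $(x,\varepsilon)$ and $(y,\delta)$ when $x,y\in X_{n,i}$ and $\varepsilon=\delta$.
\item For $n\in S$, an $n$-ary relation that holds of $(x_1,\varepsilon_1),\ldots,(x_n,\varepsilon_n)$ when $x_i\in X_{n,i}$ for all $i$ and $\varepsilon_1+\cdots+\varepsilon_n=0$.
\end{itemize}
In any model of $T^S$, the binary relation divides the part of $E$ over $X_{n,i}$ into two classes, each projecting bijectively to $X_{n,i}$. The $n$-ary relation depends only on the classes of its arguments, and its truth value changes whenever one class is changed. We can therefore label the classes by $0$ and $1$ so that the relations take the form above. Labelling the fibers over $X_\infty$ arbitrarily, we see that every model of $T^S$ is isomorphic to some $M^*$. This proves the claim about the number of models.

The group $K(M)$ consists of the maps $(x,\varepsilon)\mapsto(x,\varepsilon+g(x))$, where $g$ is arbitrary on $X_\infty(M)$, takes a constant value $\gamma_{n,i}$ on each $X_{n,i}$, and satisfies $\sum_i\gamma_{n,i}=0$ for every $n\in S$. Let $\Gamma_S$ be the group of such families $\gamma$, and let $g_\infty$ be the restriction of $g$ to $X_\infty(M)$. By Lemma \ref{cover}, arrows $M^*\to N^*$ are triples $(f,g_\infty,\gamma)$, and they compose by
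$$
(f',g'_\infty,\gamma')\circ(f,g_\infty,\gamma)=(f'f,\ g_\infty+g'_\infty f,\ \gamma+\gamma').
$$
So $\Mod(T^S)$ is equivalent to $\mathcal C\times B\Gamma_S$ for a category $\mathcal C$ that does not depend on $S$. Each $\Gamma_S$ is isomorphic to $\F^{\N}$. All of the $T^S$ are therefore categorically equivalent.

We next show that, in any model of $T^S$, one can recover $S$ from the action of the automorphism group on $E$ together with the partition of $E$ into fibers. Consider the automorphisms that map each fiber to itself. Each of them flips some set of fibers, and the sets that occur are exactly the supports of the functions $g$ above. Call a finite nonempty set of fibers \textit{even} if each of these automorphisms flips an even number of its members. The minimal even sets are of two kinds: two fibers over the same $X_{n,i}$, and one fiber over each of $X_{n,1},\ldots,X_{n,n}$ for some $n\in S$. So $S$ is the set of sizes greater than two of minimal even sets.

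Now fix $S$ and a model $N_0$ of $T^S$. Suppose that $T^{S'}$ is Morita equivalent to $T^S$. Expand $N_0$ to a model $N$ of a common Morita extension, and let $E'$ be the covering sort of its $T^{S'}$-reduct. By Lemma \ref{morita}(c), the automorphism group of that reduct is identified with $\Aut(N_0)$. By Lemma \ref{morita}(b), $E'$ is covered by finitely many definable functions $f_1,\ldots,f_r$ whose domains are definable in $N_0$. By Lemma \ref{morita}(a), the relations
$$
f_i(\bar a)=f_j(\bar b)\qquad\text{and}\qquad\text{``$f_i(\bar a)$ and $f_j(\bar b)$ lie in the same fiber''}
$$
are definable in $N_0$. These finitely many definable sets determine $E'$, its partition, and the action of $\Aut(N_0)$ up to isomorphism. They therefore determine $S'$. Since $N_0$ has only countably many definable sets, $T^S$ is Morita equivalent to $T^{S'}$ for only countably many $S'$. There are $2^{\aleph_0}$ choices of $S$, so a maximal family of pairwise inequivalent $T^S$ has size $2^{\aleph_0}$.
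\end{proof}

\begin{corollary}\label{necessary}
Let $\Pp$ be a property of complete theories that is inherited by double covers. If $(*)$ holds for $\Pp$, then every theory with $\Pp$ is $\aleph_0$-categorical.
\end{corollary}

This covers every property that is invariant under mutual interpretability. Finite axiomatizability is not such a property, which is why it needed separate treatment.

\subsection{A sufficient condition}

The following proposition is a consequence of known results, and it belongs to the line of work begun by \citet{lascar}. We include the derivation to show that Theorem \ref{everywhere} is sharp.

\begin{prop}\label{positive}
Let $T$ be complete, superstable, and $\aleph_0$-categorical. Then every theory $T'$ that is categorically equivalent to $T$ is Morita equivalent to $T$.
\end{prop}

\begin{proof}
Directed colimits in a category of models are unions, and each model is the $\aleph_1$-directed union of its countable elementary submodels. So a model $M$ is finite or countable just in case $\mathrm{Hom}(M,-)$ preserves $\aleph_1$-directed colimits. Equivalences preserve this condition. Hence $T'$ has exactly one finite or countable model $M'$ up to isomorphism, and there is a group isomorphism $\Aut(M)\to\Aut(M')$, where $M$ is the countable model of $T$. These groups are infinite, so $M'$ is infinite and $T'$ is complete and $\aleph_0$-categorical.

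A superstable $\aleph_0$-categorical theory is $\omega$-stable \citep{lachlan}. For a countable $\omega$-stable $\aleph_0$-categorical structure, every subgroup of countable index in the automorphism group is open \citep{hhls}. Our isomorphism is therefore continuous, and by the open mapping theorem for Polish groups it is a homeomorphism. Countable $\aleph_0$-categorical structures with topologically isomorphic automorphism groups are bi-interpretable \citep{az}. Finally, a bi-interpretation between infinite structures yields a common Morita extension of their theories. One adds, on each side, the products, subsorts, and quotients that occur in the two interpretations, and then defines the remaining symbols.\footnote{See \citet{mceldowney} for a detailed comparison of the two notions.}
\end{proof}

\begin{corollary}\label{exact}
Let $T$ be complete and superstable. Categorical equivalence entails Morita equivalence among the split covers of $T$ if and only if $T$ is $\aleph_0$-categorical.
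\end{corollary}

\begin{proof}
One direction is Theorem \ref{everywhere}. For the other, a split cover of $T$ is interpretable in $T$, so it is superstable and $\aleph_0$-categorical if $T$ is. Proposition \ref{positive} then applies to it.
\end{proof}

Proposition \ref{positive} also shows that the categoricity in Theorem \ref{main} and Corollary \ref{infcor} cannot be extended to all infinite cardinalities, since uncountably categorical theories are superstable.

\section{Conclusion}

We have seen that ($*$) fails when $\Pp$ is the conjunction of completeness, finite axiomatizability, and uncountable categoricity. It continues to fail if Morita equivalence is weakened to allow infinitary definitions. The failure is also widespread. Any constraint that satisfies ($*$) and is inherited by double covers must confine us to $\aleph_0$-categorical theories, and among superstable theories that confinement is enough.

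These results bear on the use of categorical equivalence as a stand-in for intertranslatability. One cannot defend that use merely by noting that the theories of interest have few axioms or well understood models. The theories $U_0$ and $U_1$ have both virtues, and they disagree about whether there are two additional things. A defense must appeal either to something like $\aleph_0$-categoricity or to features of the functor that realizes the equivalence, such as the preservation of ultraproducts \citep{makkai, anms}.

One natural case remains open. We do not know whether ($*$) holds for theories that are both finitely axiomatizable and $\aleph_0$-categorical. Our constructions do not reach it, since each uses infinitely many definable subsets of a single product of sorts. A counterexample could not be superstable, and it would have to violate the condition of $G$-finiteness under which \citet{lascar} recovers an $\aleph_0$-categorical theory from its category of models.

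\begin{thebibliography}{99}

\bibitem[Ahlbrandt and Ziegler(1986)]{az}
Ahlbrandt, G. and Ziegler, M. (1986). Quasi finitely axiomatizable totally categorical theories. \textit{Annals of Pure and Applied Logic}, 30:63--82.

\bibitem[Andr\'eka et~al.(2024)]{anms}
Andr\'eka, H., Madar\'asz, J., N\'emeti, I., and Sz\'ekely, G. (2024). Testing definitional equivalence of theories via automorphism groups. \textit{The Review of Symbolic Logic}, 17. arXiv:2211.14232.

\bibitem[Barrett and Halvorson(2016)]{bh}
Barrett, T.~W. and Halvorson, H. (2016). Morita equivalence. \textit{The Review of Symbolic Logic}, 9:556--582. arXiv:1506.04675.

\bibitem[Bodirsky et~al.(2018)]{bekp}
Bodirsky, M., Evans, D., Kompatscher, M., and Pinsker, M. (2018). A counterexample to the reconstruction of $\omega$-categorical structures from their endomorphism monoid. \textit{Israel Journal of Mathematics}, 224:57--82.

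\bibitem[Cai et~al.(1992)]{cfi}
Cai, J.-Y., F\"urer, M., and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. \textit{Combinatorica}, 12:389--410.

\bibitem[Evans and Hewitt(1990)]{eh}
Evans, D.~M. and Hewitt, P.~R. (1990). Counterexamples to a conjecture on relative categoricity. \textit{Annals of Pure and Applied Logic}, 46:201--209.

\bibitem[Harrison-Trainor et~al.(2018)]{hmm}
Harrison-Trainor, M., Miller, R., and Montalb\'an, A. (2018). Borel functors and infinitary interpretations. \textit{The Journal of Symbolic Logic}, 83:1434--1456.

\bibitem[Hodges(1993)]{hodges}
Hodges, W. (1993). \textit{Model Theory}. Cambridge University Press.

\bibitem[Hodges et~al.(1993)]{hhls}
Hodges, W., Hodkinson, I., Lascar, D., and Shelah, S. (1993). The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph. \textit{Journal of the London Mathematical Society}, 48:204--218.

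\bibitem[Lachlan(1974)]{lachlan}
Lachlan, A.~H. (1974). Two conjectures regarding the stability of $\omega$-categorical theories. \textit{Fundamenta Mathematicae}, 81:133--145.

\bibitem[Lascar(1982)]{lascar}
Lascar, D. (1982). On the category of models of a complete theory. \textit{The Journal of Symbolic Logic}, 47:249--266.

\bibitem[Lindstr\"om(1964)]{lindstrom}
Lindstr\"om, P. (1964). On model-completeness. \textit{Theoria}, 30:183--196.

\bibitem[Makkai(1987)]{makkai}
Makkai, M. (1987). Stone duality for first order logic. \textit{Advances in Mathematics}, 65:97--170.

\bibitem[Marimon and Pinsker(2025)]{mp}
Marimon, P. and Pinsker, M. (2025). A guide to topological reconstruction on endomorphism monoids and polymorphism clones. arXiv:2512.01086.

\bibitem[McEldowney(2020)]{mceldowney}
McEldowney, P.~A. (2020). On Morita equivalence and interpretability. \textit{The Review of Symbolic Logic}, 13:388--415.

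\bibitem[Peretyat'kin(1980)]{per}
Peretyat'kin, M.~G. (1980). Example of an $\omega_1$-categorical complete finitely axiomatizable theory. \textit{Algebra and Logic}, 19:202--229.

\bibitem[Witt(1954)]{witt}
Witt, E. (1954). \"Uber die Kommutatorgruppe kompakter Gruppen. \textit{Rendiconti di Matematica e delle sue Applicazioni}, 14:125--129.

\end{thebibliography}

\section*{Appendix}

We prove here the two lemmas of Section 2.

\begin{proof}[Proof of Lemma \ref{morita}]
Theorem 4.3 of \citet{bh}, applied with the empty code, says that in a single Morita extension every formula whose free variables have old sorts is equivalent to a formula of the old signature. Applying it once for each extension gives (a).

We prove (b) by induction along the sequence of extensions. A sort of $M$ is covered by its identity function. For a product sort, take a covering function for each factor, and send a pair of arguments to the element whose projections are the two values. For a coproduct sort, compose the covering functions of the two summands with the injections. For a quotient sort, compose with the quotient map. For a subsort with inclusion $i$, restrict each covering function to the preimage of the range of $i$, and compose with $i^{-1}$. The restricted domains are definable in $M$ by (a).

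For (c), restriction is a group isomorphism because the reduct functor is full and faithful, and it is clearly continuous. By (b), each element of $N$ is fixed by every automorphism that fixes a suitable finite tuple from $M$. So the inverse is continuous too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
We claim that for every formula of the new signature, and every choice of finite coordinates for its free variables, there is a $\Sigma$-formula that expresses the same condition on the remaining coordinates in every $M^*$. We may assume that atomic formulas are unnested, and for these the claim holds by the definition of a split cover. It is preserved by the connectives. An existential quantifier over $X(M)\times A$ becomes a finite disjunction, indexed by $A$, of existential quantifiers over $X(M)$. This proves the claim.

Since $T$ is complete, the claim for sentences shows that all $M^*$ have the same theory. The claim for formulas shows that $f^*$ is elementary whenever $f$ is. So every $f^*\circ g$ is elementary.

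Conversely, let $u:M^*\to N^*$ be elementary and let $f:M\to N$ be its restriction. Both $u$ and $f^*$ map the finite fiber over each $x\in X(M)$ injectively, and hence bijectively, onto the fiber over $fx$. They therefore have the same image. So $g=(f^*)^{-1}\circ u$ is an automorphism of $M^*$ that fixes $M$ pointwise, and $u=f^*\circ g$. Restricting to $M$ recovers $f$ from $u$, and the injectivity of $f^*$ then determines $g$.
\end{proof}

\end{document}
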